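\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Alg}{Algorithm}
\newcommand{\expect}[1]{\mathbb{E}\left(#1\right)}
\newcommand{\dotp}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Price of Instantaneous Constraints in\\ Weakly Coupled Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weakly coupled system is a collection of $N$ Markov decision processes that share $L$ resources. If each resource is limited to $M$ units on time average, the problem reduces to a linear program with value $R^*$. If the limit must hold on every slot, the problem includes restless bandits and is PSPACE-hard. We ask what fraction of $R^*$ survives the instantaneous constraints, and how well the constrained problem can be approximated in polynomial time. Let $\tau$ bound the mixing times of the individual processes, and let $\rho(\kappa)\in(0,1]$ solve $\rho-1-\ln\rho=\kappa$. Both questions have the asymptotic answer $\rho((\ln\tau)/M)$.

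We first show that a parameter-free random priority rule earns essentially $\rho(\kappa)R^*$ with $\kappa=\ln(L\tau N^2/M^2)/M$, for arbitrary heterogeneous processes. In particular, when $M$ is proportional to $N$, its gap per process is $\mathcal O(\sqrt{\ln(2L\tau)/N})$, whereas the previous bound is polynomial in $L$ and $\tau$. We then prove two converses for restless bandits, each matching the guarantee up to a factor $1\pm\delta$ in $\kappa$. For all large $M$ and $\tau$, no policy retains more of $R^*$ in the worst case. For $M$ between $\Omega(\ln\tau)$ and a small power of $\tau$, no polynomial-time algorithm achieves a better ratio against the true optimum unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{abstract}

\section{Introduction}

\subsection{System model and problem formulation}

Consider $N$ Markov decision processes (MDPs), which we call \emph{systems}, running in parallel over slots $t\in\{0,1,2,\ldots\}$. System $n$ has a finite state space $\mathcal S^n$, a finite action space $\mathcal A^n$, known transition probabilities $P^n_a(s,s')$ and a given initial state. On slot $t$ the controller sees all states $s^n[t]$ and picks an action $a^n[t]$ for each system. This has the following effects:
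\begin{itemize}
\item System $n$ earns a reward $r^n[t]=r^n(s^n[t],a^n[t])\in[0,1]$.
\item It uses $z^n_l[t]=z^n_l(s^n[t],a^n[t])\in[0,1]$ units of each resource $l\in\{1,\ldots,L\}$.
\item It moves to its next state, independently of the other systems given the states and actions.
\end{itemize}
Every system has an \emph{idle} action that uses no resource. An idle system may still change state, and no two systems need be alike. Given a budget $M$ with $1\le M\le N$, we want to solve
\begin{align}
\max~~&\liminf_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\sum_{n=1}^N\expect{r^n[t]}\label{prob-1}\\
\text{s.t.}~~&\sum_{n=1}^Nz^n_l[t]\le M\quad\text{for all $l$ and $t$, with probability 1.}\label{prob-2}
\end{align}
Unequal budgets can be rescaled to the smallest one. Write $\OPT$ for the optimal value. Imposing \eqref{prob-2} only on time average leads to a linear program with value $R^*\ge\OPT$. We ask how small $\OPT/R^*$ can be, and what fraction of $\OPT$ an efficient algorithm can guarantee.

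\subsection{Example applications}
\begin{itemize}
\item \textbf{Restless bandits} \cite{Whi88}. Here $L=1$ and $M$ is an integer. Each system, called an \emph{arm}, has a passive action with $z=0$ and an active action with $z=1$.
\item \textbf{Multi-user file downloading} \cite[Chapter 4]{Wei19}. An access point serves a limited number of users per slot under an average power budget. Enforcing the power budget on every slot gives a problem of our form with $L=2$ and does not change the linear program.
\item \textbf{Servers under a power cap.} Servers move between sleep, setup and active states, and their total power may never exceed a fixed level. An interrupted setup has to start over.
\end{itemize}

\subsection{Why this problem is difficult}
Under time average constraints, an overload on one slot can be repaid later, so each system can follow its own policy undisturbed. Under \eqref{prob-2}, an overload forces some systems to idle. They may land in bad states and need a long run of uninterrupted service to recover. They are also no longer independent, since they were disturbed together, and their recovery can cause further overloads. Charging each denied request for a full mixing time gives a loss that is polynomial in $\tau$, and $\tau$ can be exponential in the size of a single system.

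\subsection{Related works}
Our starting point is the thesis of Wei \cite{Wei19}, which develops near optimal algorithms for renewal systems and MDPs coupled by time average constraints. For the instantaneous constraint that couples the users in its Chapter 4, it gives an indexing heuristic and proves optimality in a special case.

The time average relaxation of restless bandits is due to Whittle \cite{Whi88}. Priority policies approach it as $N\to\infty$ under a global attractor condition \cite{WW90,Ver16}. The closest works to ours are \cite{HXCW24} and \cite{ZHW25}. The former introduces the \emph{ID policy}, in which identical arms follow their relaxed policy in a fixed order until the budget runs out. The latter extends it to heterogeneous systems with several resources. It proves a gap of $\mathcal O(1/\sqrt N)$ per system, with a constant that is polynomial in $L$, $\tau$ and $N/M$. Our algorithm is the ID policy with a uniformly random order, so the novelty on this side lies in the analysis. Faster rates are available for identical systems under non-degeneracy and local stability conditions \cite{HZXCW26}.

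On the computational side, restless bandits are PSPACE-hard \cite{PT99}, and constant factor approximations are known for special classes \cite{GMS10}. The function $\rho$ is familiar from the Chernoff analysis of randomized rounding for static packing problems \cite{RT87}, whose hardness at constant capacity is shown in \cite{CK04}. Our reduction uses Feige's partition gadget \cite{Fei98}. The idea that this gadget forces Poisson behavior also underlies \cite{BFF21}.

\subsection{Outline and our contributions}
For $\kappa\ge0$, let $\rho(\kappa)$ be the unique solution in $(0,1]$ of
\begin{equation}\label{eq:rho}
\rho-1-\ln\rho=\kappa .
\end{equation}
It is decreasing, behaves like $1-\sqrt{2\kappa}$ for small $\kappa$, and behaves like $e^{-1-\kappa}$ for large $\kappa$. Sections \ref{sec:prelim} and \ref{sec:alg} give the preliminaries and the algorithm. The results are as follows.
\begin{itemize}
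\item \textbf{A guarantee for all parameters} (Theorem \ref{thm:main}). The algorithm earns essentially $\rho(\kappa)R^*$ with $\kappa=\ln(L\tau N^2/M^2)/M$. A budget logarithmic in $L$, $\tau$ and $N$ therefore suffices for near optimality.
\item \textbf{No policy retains more} (Theorem \ref{thm:gap}). Fix $\delta>0$. For all large $M$ and $\tau$, in any proportion, identical three-state arms can have $\OPT/R^*\le\rho((1-\delta)(\ln\tau)/M)$.
\item \textbf{No efficient algorithm does better} (Theorem \ref{thm:hard}). For $\Omega(\ln\tau)\le M\le\tau^{\delta/40}$, approximating $\OPT$ within the ratio $\rho((1-\delta)(\ln\tau)/M)$ is NP-hard under randomized reductions.
\end{itemize}
On the classes of instances in both converses, the algorithm achieves $\rho((1+\delta)(\ln\tau)/M)$. So the passage from the intractability of \cite{PT99} to the asymptotic optimality of \cite{WW90} takes place at $M\asymp\ln\tau$, along the curve \eqref{eq:rho}. The converses concern $M$ and $\tau$. We do not claim that the dependence on $L$ or $N/M$ is sharp.

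\section{Technical preliminaries}\label{sec:prelim}

\subsection{The state-action polyhedron}
Let $\Theta^n$ be the set of probability vectors $\theta^n$ on $\mathcal S^n\times\mathcal A^n$ with
$\sum_{s,a}\theta^n(s,a)P^n_a(s,s')=\sum_a\theta^n(s',a)$ for all $s'$. Define
\begin{equation}\label{eq:lp}
R^*:=\max\left\{\sum_{n=1}^N\dotp{r^n}{\theta^n}:~\theta^n\in\Theta^n~\forall n,~~\sum_{n=1}^N\dotp{z^n_l}{\theta^n}\le M~\forall l\right\}.
\end{equation}
Under any policy satisfying \eqref{prob-2}, every limit point of the expected state-action frequencies is feasible for \eqref{eq:lp}. Hence $\OPT\le R^*$.

Fix a feasible point $\theta$ of \eqref{eq:lp}, normally an optimal one, and let $R>0$ be its value. Let $\pi^n(a|s)=\theta^n(s,a)/\sum_{a'}\theta^n(s,a')$, taking $\pi^n(\cdot|s)$ uniform when the denominator vanishes. Let $\mathbf P^n$ be the transition matrix of system $n$ under $\pi^n$. Then $\theta^n$ is a stationary state-action distribution for $\pi^n$.

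\subsection{Assumptions and basic properties}
\begin{assumption}[Mixing]\label{as:mix}
There is an integer $\tau\ge1$ such that, for every $n$, any two rows of $(\mathbf P^n)^\tau$ are within total variation distance $1/2$.
\end{assumption}
The largest distance between rows is submultiplicative. So if system $n$ follows $\pi^n$ from any state, then for every function $f$ with values in $[0,1]$ and every integer $q\ge0$,
\begin{equation}\label{eq:mix}
\left|\expect{f(s^n[q\tau],a^n[q\tau])}-\dotp{f}{\theta^n}\right|\le2^{-q}.
\end{equation}

Put $m:=M$ if $M$ is an integer and all $z^n_l$ take values in $\{0,1\}$. Otherwise, assume $M\ge2$ and put $m:=M-1$. In both cases $m\ge1$, and a load smaller than $m$ leaves room for any one further system.

\begin{lemma}\label{lem:rho}
For $0\le\kappa\le\kappa'$,
\[
\min\{\sqrt\kappa,\tfrac12\}\le1-\rho(\kappa)\le\sqrt{2\kappa},\qquad
\rho(\kappa)\ge e^{-1-\kappa},\qquad
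\rho(\kappa')\le\rho(\kappa)\,e^{\sqrt{2\kappa}-\sqrt{2\kappa'}}.
\]
\end{lemma}
The proof is in Section \ref{sec:proofs}.

\section{Algorithm}\label{sec:alg}

\subsection{The random priority algorithm}
\begin{Alg}\label{alg:main}
At time $0$, give each system $n$ an independent rank $U^n$, uniform on $(0,1)$. On each slot $t$:
\begin{itemize}
\item Each system $n$ proposes an action $\hat a^n[t]$ drawn from $\pi^n(\cdot|s^n[t])$. Its request for resource $l$ is $\hat z^n_l[t]=z^n_l(s^n[t],\hat a^n[t])$.
\item System $n$ is accepted, and takes its proposed action, if
\[
\sum_{n':\,U^{n'}\le U^n}\hat z^{n'}_l[t]\le M\quad\text{for all }l.
\]
Otherwise it idles.
\end{itemize}
\end{Alg}
The accepted systems form an initial segment of the order, so \eqref{prob-2} always holds. The algorithm does not use $\tau$. Once \eqref{eq:lp} is solved, each slot needs one pass over the systems.

\subsection{Intuition of the algorithm and roadmap of analysis}
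If the systems of rank at most $u$ were independent and stationary, their mean load would be at most $uM$. They would overload a resource with probability at most $(ue^{1-u})^M$, which equals $1/\tau$ at $u=\rho((\ln\tau)/M)$.

Earlier overloads destroy this independence. However, a system can only be disturbed by systems of smaller rank. We therefore trace every overload backward in time and downward in rank, until we reach one that cannot be blamed on a recent predecessor. Such a \emph{fresh} overload obeys the bound for independent systems, and $\tau$ enters only through the number of slots on which it could have occurred. The tracing is in the spirit of delay sequence arguments in packet routing \cite{Upf84}.

\section{Performance analysis}

For each $n$ and $t$, let $\xi^n[t]$ be an independent pair of uniform random variables, called a \emph{seed}. The first generates the proposal and the second generates the transition. The \emph{free trajectory} of system $n$ from slot $t'$ starts at the actual state $s^n[t']$, uses the same seeds, and always takes its proposed action. It agrees with the actual trajectory for as long as the system is accepted.

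Note that $s^n[t']$ is determined by the ranks, the seeds of the systems of smaller rank, and the seeds of system $n$ before $t'$. Given all ranks, the seeds of all other systems, and its own seeds before $t'$, the free trajectory is thus a Markov chain under $\pi^n$, and \eqref{eq:mix} applies to it.

\subsection{Main result and near optimality analysis}
\begin{theorem}\label{thm:main}
Suppose Assumption \ref{as:mix} holds. Let $k$ be the smallest positive integer with $2^k\ge2M/R$, and let
\[
\kappa:=\frac1m\ln\left(2500\,kL\tau\frac{N^2}{M^2}\right).
\]
From any initial states, and for every $t\ge(4N/\sqrt M+k)\tau$, Algorithm \ref{alg:main} satisfies
\begin{equation}\label{eq:main}
\sum_{n=1}^N\expect{r^n[t]}\ge\frac{m-\frac78\sqrt m}{M}\,\rho(\kappa)\,R .
\end{equation}
The first factor is at least $\max\{1-2/\sqrt M,~1/16\}$.
\end{theorem}

Write $\rho=\rho(\kappa)$ and define
\begin{equation}\label{eq:hu}
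h:=\frac{\rho\sqrt m}{4N},\qquad u:=\frac{\rho\,(m-\sqrt m/2)}{M},\qquad\text{so that}\quad uM+2Nh=\rho m .
\end{equation}
For an integer $0\le j<u/h$, \emph{layer} $j$ is the set of ranks in $(u-(j+1)h,~u-jh]$. All layer indices below lie in this range, and $u/h\le4N/\sqrt M$. Let $B_j[t]$ be the event that, on slot $t$, the systems of rank at most $u-jh$ request at least $m$ units of some resource in total.

\begin{lemma}[Overload lemma]\label{lem:overload}
Run Algorithm \ref{alg:main} on any subset of the systems. For every layer $i$ and every $t\ge(u/h+k)\tau$,
\[
Pr\left(\bigcup_{t'=t-(i+k)\tau}^{t}B_i[t']\right)\le L\tau e^{-m\kappa}\sum_{j\ge i}(j+k+1)\,e^{-jM/(8N)} .
\]
\end{lemma}
We first deduce the theorem and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a system $n$ and put $\bar r^n=\dotp{r^n}{\theta^n}$. Consider a second run with system $n$ removed and the same ranks and seeds. Let $C_i$ be the event that, in this run, $B_i[t']$ fails for all $t-(i+k)\tau\le t'\le t$. It depends only on the ranks and seeds of the other systems.

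Suppose $U^n$ is in layer $i$ and $C_i$ holds. The systems of rank below $U^n$ behave identically in the two runs, so they request less than $m$ of every resource on each of these slots. Thus system $n$ is accepted throughout, and $r^n[t]$ is the reward of its free trajectory from slot $t-(i+k)\tau$. By \eqref{eq:mix}, its conditional mean is at least $\bar r^n-2^{-i-k}$. Each layer has probability at most $h$, the layers have total probability $u$, and rewards are nonnegative. Therefore
\begin{equation}\label{eq:one}
\expect{r^n[t]}\ge\bar r^n\left(u-h\sum_iPr(C_i^c)\right)-2^{1-k}h .
\end{equation}

Let $x=e^{-M/(8N)}$. Since $M\le N$, we have $1-x\ge\frac{15}{16}\cdot\frac M{8N}$. Using $j+k+1\le k(j+2)$,
\[
\sum_{i\ge0}\sum_{j\ge i}(j+k+1)x^j\le k\sum_{j\ge0}(j+1)(j+2)x^j=\frac{2k}{(1-x)^3}\le1250\,k\frac{N^3}{M^3}.
\]
Lemma \ref{lem:overload} and the definitions of $\kappa$, $h$ and $k$ now give
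\[
h\sum_iPr(C_i^c)\le\frac{hN}{2M}=\frac{\rho\sqrt m}{8M},\qquad
2^{1-k}Nh\le\frac{\rho\sqrt m}{4M}R .
\]
Summing \eqref{eq:one} over $n$ and substituting \eqref{eq:hu} proves \eqref{eq:main}. The last claim follows from $\max\{1,M-1\}\le m\le M$.
\end{proof}

\subsection{Fresh overloads}
\begin{proof}[Proof of Lemma \ref{lem:overload}]
Let $\mathcal I$ be the set of pairs $(j,t')$ in which $j\ge i$ is a layer and $t-(j+k)\tau\le t'\le t$. All these slots are nonnegative. Call $(j,t')\in\mathcal I$ \emph{fresh} if $B_j[t']$ occurs, but $B_{j+q}[t'']$ does not occur for any $q\ge1$ and any $t'-q\tau\le t''<t'$. Every such pair $(j+q,t'')$ again belongs to $\mathcal I$.

If $B_j[t']$ occurs and $(j,t')$ is not fresh, we can move to an occurring event in $\mathcal I$ with a larger layer index. There are finitely many layers, so this stops at a fresh pair. For each $j$ there are at most $(j+k+1)\tau$ pairs in $\mathcal I$. It is therefore enough to show
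\begin{equation}\label{eq:fresh}
Pr\big((j,t')\text{ is fresh}\big)\le Le^{-m\kappa}e^{-jM/(8N)} .
\end{equation}

For a system $n$ in layer $j+q$ with $q\ge0$, let $\tilde z^n_l$ be the request on slot $t'$ of its free trajectory from slot $t'-q\tau$. Put $\tilde z^n_l=0$ if $U^n>u-jh$, and let $Y_l=\sum_n\tilde z^n_l$. If $(j,t')$ is fresh, each system in layer $j+q$ was accepted on slots $t'-q\tau,\ldots,t'-1$, so its actual request is $\tilde z^n_l$. Freshness thus implies $Y_l\ge m$ for some $l$.

Fix $l$ and put $\lambda=1/\rho-1$. By convexity, $\rho^{-z}\le1+\lambda z$ on $[0,1]$. Define $w^n(U)=\dotp{z^n_l}{\theta^n}+2^{-q}$ for $U$ in layer $j+q$, and $w^n(U)=0$ for $U>u-jh$. Condition on the ranks and on all seeds of the systems of rank below $U^n$. This determines $\tilde z^{n'}_l$ for those systems, and by \eqref{eq:mix} the conditional mean of $\tilde z^n_l$ is at most $w^n(U^n)$. Peeling off the systems from the largest rank to the smallest gives
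\[
\expect{\rho^{-Y_l}\,\middle|\,\text{ranks}}\le\prod_n\big(1+\lambda w^n(U^n)\big).
\]
The ranks are independent and $\expect{w^n(U^n)}\le(u-jh)\dotp{z^n_l}{\theta^n}+2h$. By feasibility of $\theta$ and \eqref{eq:hu},
\[
\expect{\rho^{-Y_l}}\le\exp\big(\lambda[(u-jh)M+2Nh]\big)=\exp\big((1-\rho)m-j\lambda hM\big).
\]
Markov's inequality and \eqref{eq:rho} yield $Pr(Y_l\ge m)\le e^{-m\kappa}e^{-j\lambda hM}$. Finally, $m\ge1$ and $m\kappa\ge1$, so Lemma \ref{lem:rho} gives $(1-\rho)\sqrt m\ge1/2$. Hence
\[
\lambda hM=\frac{(1-\rho)\sqrt m\,M}{4N}\ge\frac M{8N}.
\]
A union bound over $l$ proves \eqref{eq:fresh}.
\end{proof}

\subsection{Consequences}
The following three corollaries are proved in Section \ref{sec:proofs}. The first keeps the $1/\sqrt N$ rate of \cite{ZHW25} and improves its dependence on the other parameters exponentially.

\begin{corollary}\label{cor:add}
Under Assumption \ref{as:mix}, the time average reward of Algorithm \ref{alg:main} is at least
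$R-CN\sqrt{\ln(2L\tau N/M)/M}$, where $C$ is an absolute constant.
\end{corollary}

The second needs no bound on the mixing time. It shows that a budget polynomial in the size of one system, and logarithmic in $N$ and $L$, is enough.

\begin{corollary}\label{cor:size}
Suppose each system has at most $S$ states and $A$ actions, has positive transition probabilities at least $2^{-b}$, and is irreducible and aperiodic when actions are chosen uniformly. Then for some $\theta$ computable in polynomial time, the time average reward of Algorithm \ref{alg:main} is at least
\[
R^*-C'N\sqrt{\frac{S^3(b+\ln(2AN))+\ln L}{M}},
\]
where $C'$ is an absolute constant.
\end{corollary}

The third is the form that the converses match.

\begin{corollary}\label{cor:sharp}
Fix $\delta\in(0,1)$ and let $\tau$ be sufficiently large. For a restless bandit satisfying Assumption \ref{as:mix} and $kN^2/M^2\le\tau^{\delta/4}$, the right hand side of \eqref{eq:main} is at least $\rho((1+\delta)(\ln\tau)/M)\,R$.
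\end{corollary}

\section{Converse results}

Throughout this section we fix $\delta\in(0,1)$ and write
\[
\rho_\delta:=\rho\left(\frac{(1-\delta)\ln\tau}{M}\right).
\]
A restless bandit is \emph{$\tau$-mixing} if Assumption \ref{as:mix} holds for every choice of stationary policies. This is the case if each arm, on every slot, is reset to a fixed distribution with probability $1/\tau$, because $(1-1/\tau)^\tau\le1/2$.

Both converses rest on the next lemma, proved in Section \ref{sec:proofs}. It says that a nearly Poisson load of mean $\rho_\delta M$ overflows too often for the arms to recover.

\begin{lemma}\label{lem:tail}
There is a constant $D\ge2$, depending only on $\delta$, with the following property. Let $\tau,M\ge D$ and $d\ge D/\rho_\delta$ be integers. Let $X$ be binomial with success probability $1/d$, and let $Z$ be a bounded random variable independent of $X$. If
\[
\expect{X}\ge(\rho_\delta-1/d)M\qquad\text{and}\qquad\expect{X+Z}\ge\rho_\delta M-3\sqrt M,
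\]
then $\expect{(X+Z-M)^+}\ge\sqrt M\,\tau^{\delta/2-1}$.
\end{lemma}

\subsection{The gap of the time average relaxation}
\begin{theorem}\label{thm:gap}
For all integers $\tau$ and $M$ larger than a constant depending only on $\delta$, there is a $\tau$-mixing restless bandit with $N\le\tau^{\delta/8}M$ identical three-state arms such that $R^*=N$ and $\OPT\le\rho_\delta N$.
\end{theorem}
Here $k=1$ for an optimal $\theta$, so Corollary \ref{cor:sharp} applies to this class.

\begin{proof}
Let $d=\lceil D/\rho_\delta\rceil$ and $N=dM$. By Lemma \ref{lem:rho}, $d\le1+De\,\tau^{1/M}\le\tau^{\delta/8}$ for large $M$ and $\tau$.

An arm is \emph{quiet}, \emph{urgent} or \emph{broken}. The first two states are called healthy and earn reward $1$, and a broken arm earns $0$. An arm that is broken, or urgent and passive, is broken on the next slot with probability $1-1/\tau$. In all other cases it is healthy on the next slot. An arm that is to be healthy becomes urgent with probability $1/d$, independently of everything else. The bandit is $\tau$-mixing. Activating exactly the urgent arms keeps every arm healthy and has mean load $M$, so $R^*=N$.

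Consider any policy satisfying \eqref{prob-2}, and let $H[t]$ be the number of healthy arms. Put $g(w)=\expect{(\mathrm{Bin}(w,1/d)-M)^+}$. Its increments $d^{-1}Pr(\mathrm{Bin}(w,1/d)\ge M)$ are nonnegative and nondecreasing, so its linear interpolation is convex and nondecreasing. For $t\ge1$, the number of urgent arms is $\mathrm{Bin}(H[t],1/d)$ given $H[t]$, and at most $M$ of them are activated. Therefore
\[
\expect{H[t+1]}-\expect{H[t]}\le\frac{N-\expect{H[t]}}{\tau}-\left(1-\frac1\tau\right)\expect{g(H[t])}.
\]
Average over $t$, apply Jensen's inequality, and pass to the limit along a subsequence attaining the $\liminf$ in \eqref{prob-1}. The value $w$ of the policy satisfies $(\tau-1)g(w)\le N-w$.

Suppose $w\ge\rho_\delta N$. Lemma \ref{lem:tail} with $X=\mathrm{Bin}(\lfloor\rho_\delta N\rfloor,1/d)$ and $Z=0$, followed by Lemma \ref{lem:rho}, gives
\[
(\tau-1)\sqrt M\,\tau^{\delta/2-1}\le(1-\rho_\delta)\,dM\le\tau^{\delta/8}\sqrt{2M\ln\tau}.
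\]
This fails for large $\tau$, whatever the value of $M$.
\end{proof}

\subsection{Hardness of approximation}
Theorem \ref{thm:gap} leaves open the possibility that a stronger relaxation, or some other method, comes closer to $\OPT$. The next theorem rules this out.

\begin{theorem}\label{thm:hard}
Fix $K\ge1$. Let $M(\tau)$ be an integer function, computable in time polynomial in $\tau$, with $(\ln\tau)/K\le M(\tau)\le\tau^{\delta/40}$ for all large $\tau$. Consider $\tau$-mixing restless bandits with $M=M(\tau)$, $N\le\tau^{\delta/20}$ and $R^*\ge1/2$, where $\tau$ is given in unary. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm distinguishes the following two cases:
\begin{enumerate}
\item $\OPT\ge N-1$.
\item Every policy satisfying \eqref{prob-2} earns at most $\rho_\delta N-1$ on every slot.
\end{enumerate}
\end{theorem}

\begin{remark}
We have $\rho_\delta(N-1)-(\rho_\delta N-1)=1-\rho_\delta$, which is at least inverse polynomial. So no polynomial-time algorithm can estimate $\OPT$ within the ratio $\rho_\delta$, or earn an expected average of $\rho_\delta\OPT$ over polynomially many slots. On the same class $k\le3+\log_2M$, so Corollary \ref{cor:sharp} applies. Algorithm \ref{alg:main} thus reaches the ratio $\rho((1+\delta)(\ln\tau)/M)$ within polynomially many slots.
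\end{remark}

We reduce from the following form of label cover, which goes back to \cite{Fei98}. Its derivation is recalled in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:lc}
For every integer $d\ge2$ and every $\eta>0$, there are finite sets $\Sigma$ and $\Sigma'$ for which the following problem is NP-hard. The input is a regular $d$-uniform hypergraph on a vertex set $\mathcal V$, possibly with repeated edges, and a map $\phi_{e,v}:\Sigma\to\Sigma'$ for each edge $e$ and each $v\in e$. Under a labeling $\sigma:\mathcal V\to\Sigma$, the \emph{value} of $v$ in $e$ is $\phi_{e,v}(\sigma(v))$. One must distinguish:
\begin{itemize}
\item Yes: under some labeling, the $d$ values in each edge are all equal.
\item No: under every labeling, at most a fraction $\eta$ of the edges contain two equal values.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take $d=\lceil De^{1+K}\rceil$ and $\eta=1/(5d)$ in Lemma \ref{lem:lc}. By duplicating labels, assume $|\Sigma|=2^\ell$. Given an instance, set
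\[
\tau=|\mathcal V|^{\lceil40/\delta\rceil},\quad M=M(\tau),\quad N=M|\mathcal V|,\quad
W=\left\lfloor\frac{\tau}{16N^2}\right\rfloor,\quad F=4NW .
\]
Small instances can be solved directly, so we assume $\tau$ is large. Then $N\le\tau^{\delta/20}$ and $W\ge\tau/(32N^2)\ge N(\ell+1)$. Also $d\ge D/\rho_\delta$ by Lemma \ref{lem:rho}.

\medskip\noindent\emph{Construction.}
There are $M$ \emph{lanes}, and one arm $(i,v)$ for each lane $i$ and vertex $v$. We also number the arms $1,\ldots,N$. For each lane $i$ and \emph{position} $x\in\{1,\ldots,F\}$, independently draw a uniform edge $e_{i,x}$ and then a uniform map $f_{i,x}:\Sigma'\to e_{i,x}$. These draws are made once, by the reduction. Position $x$ is \emph{critical} for arm $(i,v)$ with label $\sigma$ if
\[
v\in e_{i,x}\qquad\text{and}\qquad f_{i,x}\big(\phi_{e_{i,x},v}(\sigma)\big)=v .
\]
Arm number $n$ starts in a \emph{home} state and stays there while passive. Activating it at home starts a frame with three stages:
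\begin{enumerate}
\item The next $\ell$ actions spell a label $\sigma$ in binary.
\item The arm waits $(N-n)(\ell+1)$ slots, remembering $\sigma$.
\item It visits states $(\sigma,1),\ldots,(\sigma,F)$ and returns home. If it is passive at a critical position, it returns home at once.
\end{enumerate}
The reward is $1$ in the states $(\sigma,x)$ with $x>W$, and $0$ elsewhere. In addition, every transition is replaced by a reset to home with probability $1/\tau$. The bandit has polynomial size and is $\tau$-mixing.

\medskip\noindent\emph{Yes instances.}
Use epochs of length $E=F+N(\ell+1)\le F+W\le\tau/(2N)$. Launch arm $n$ at slot $(n-1)(\ell+1)$ of each epoch, with the label that the good labeling gives its vertex. Afterwards, activate it exactly at its critical positions. An arm that is reset after its launch stays home until the next epoch.

The launches do not overlap, and the waiting stage makes all arms pass through the positions together. At position $x$, the vertices of $e_{i,x}$ share one value, so exactly one arm of lane $i$ is critical. Hence \eqref{prob-2} holds, and
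\[
\OPT\ge N\left(1-\frac E\tau\right)\frac{F-W}{F+W}\ge N\left(1-\frac1{2N}\right)^2\ge N-1 .
\]
Running a single arm in this way shows that $R^*\ge1/2$ for every instance.

\medskip\noindent\emph{No instances: one slot.}
A \emph{configuration} is a set of $\lfloor\rho_\delta N\rfloor$ arms, each with a label $\sigma_n$ and a position $x_n\in\{W+1,\ldots,F\}$. For $1\le y\le W$, let $Y_y$ be the number of its arms $n$ for which position $x_n-y$ is critical. We claim that for a fixed configuration and a fixed $y$, over the draws of the reduction,
\begin{equation}\label{eq:oneslot}
Pr(Y_y>M)\ge\frac{\tau^{\delta/2-1}}{2N}.
\end{equation}

Group the arms into \emph{classes} by lane and position, and identify each class $C$ with its set of vertices. The contribution of $C$ to $Y_y$ depends on a single draw $(e_C,f_C)$, and different classes use independent draws. Call $C$ \emph{clashing} if two vertices of $C\cap e_C$ have the same value. Let
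\[
\Lambda=\sum_C\frac{|C\cap e_C|}{d},\qquad\Lambda'=\sum_{C\text{ clashing}}\frac{|C\cap e_C|}{d}.
\]
By regularity, $\expect{\Lambda}=\lfloor\rho_\delta N\rfloor/|\mathcal V|\in[\rho_\delta M-1,\,M]$. The terms of $\Lambda$ are independent and lie in $[0,1]$, so its variance is at most $M$.

The classes of one lane are disjoint, so their labels extend to one labeling of $\mathcal V$. Only edges with two equal values under this labeling can cause a clash, and for each edge $e$ the sum of $|C\cap e|$ over these classes is at most $d$. Each lane therefore contributes at most $\eta$ to $\expect{\Lambda'}$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$,
\begin{equation}\label{eq:typical}
\Lambda\ge\rho_\delta M-3\sqrt M\qquad\text{and}\qquad\Lambda'\le4\eta M .
\end{equation}

Condition on edges $(e_C)$ satisfying \eqref{eq:typical}, and write $Y_y=X+Z$, where $Z$ comes from the clashing classes. Each vertex of $C\cap e_C$ is critical with probability $1/d$. In a class that does not clash, these events depend on distinct entries of $f_C$ and are independent. So $X$ is binomial with success probability $1/d$ and is independent of $Z$. Moreover, $X+Z$ has mean $\Lambda$, and $X$ has mean $\Lambda-\Lambda'\ge(\rho_\delta-1/d)M$ for large $M$. Lemma \ref{lem:tail} and the bound $Y_y\le N$ prove \eqref{eq:oneslot}.

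\medskip\noindent\emph{No instances: all policies.}
The variables $Y_y$ and $Y_{y'}$ use a common draw only if $y-y'$ is one of the at most $N^2$ differences $x_n-x_{n'}$. We can thus greedily choose at least $W/N^2$ values of $y$ that use disjoint sets of draws. By \eqref{eq:oneslot}, a fixed configuration has $Y_y\le M$ for all $y$ with probability at most
\[
\exp\left(-\frac{W\tau^{\delta/2-1}}{2N^3}\right)\le\exp\left(-\frac{\tau^{\delta/2}}{64N^5}\right)\le\exp\left(-\frac{\tau^{\delta/4}}{64}\right).
\]
There are at most $(1+|\Sigma|F)^N\le\exp(\tau^{\delta/20}\ln(|\Sigma|\tau))$ configurations. So with probability tending to $1$, every configuration has $Y_y>M$ for some $y$.

Fix such an outcome of the reduction, and suppose $\lfloor\rho_\delta N\rfloor$ arms earn a reward on some slot $t$. Their states form a configuration. For each $y\le W$, arm $n$ was in state $(\sigma_n,x_n-y)$ on slot $t-y$, and was active if that position was critical. Then $Y_y\le M$ for all $y$ by \eqref{prob-2}, a contradiction. Hence the reward is at most $\rho_\delta N-1$ on every slot.
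\end{proof}

\section{Additional lemmas and proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:rho}}
Since $\kappa=\int_\rho^1\frac{1-x}x\,dx$, we have $(1-\rho)^2/2\le\kappa\le(1-\rho)^2/(2\rho)$. This gives the first claim. The second follows from $-\ln\rho=\kappa+1-\rho$. For the third, integrate $\frac{d}{d\kappa}\ln\rho=-\frac1{1-\rho}\le-\frac1{\sqrt{2\kappa}}$. \qed

\subsection{Proofs of Corollaries \ref{cor:add}--\ref{cor:sharp}}
\begin{proof}[Proof of Corollary \ref{cor:add}]
By Theorem \ref{thm:main}, Lemma \ref{lem:rho} and $m\ge M/2$, the loss is at most
\[
R\left(\frac2{\sqrt M}+\sqrt{2\kappa}\right)\le\frac{2R}{\sqrt M}\left(1+k+\sqrt{\ln(2500L\tau N^2/M^2)}\right).
\]
We have $R\le N$. If $k\ge2$, then $k\le2^{k-1}<2M/R$. So $Rk\le2N$ in all cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:size}]
Let $\theta_*$ solve \eqref{eq:lp}. Let $\theta_{\rm unif}$ and $\theta_{\rm idle}$ be stationary state-action distributions of the uniform and the idle policies. Take
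\[
\theta=\left(1-\frac1M\right)\theta_*+\frac1N\theta_{\rm unif}+\left(\frac1M-\frac1N\right)\theta_{\rm idle}.
\]
Its load on each resource is at most $(M-1)+1$, and its value is at least $R^*-N/M$.

Put $\beta=2^{-b}/A$. Under the uniform policy, some state has stationary probability at least $1/S$, and every state can be reached from it within $S-1$ steps. So all entries of $\theta^n_{\rm unif}$ are at least $\beta^{S-1}/(SA)$. It follows that $\mathbf P^n$ has the same support as the uniform chain, with positive entries at least $p=\beta^S/(SN)$. By Wielandt's theorem \cite[Section 8.5]{HJ13}, the $S^2$-th power of an irreducible aperiodic matrix of order at most $S$ is positive. All entries of $(\mathbf P^n)^{S^2}$ are therefore at least $p^{S^2}$, and Assumption \ref{as:mix} holds with $\tau=S^2\lceil p^{-S^2}\rceil$. Now apply Corollary \ref{cor:add}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
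Here $m=M$, and the first factor in \eqref{eq:main} is $1-7/(8\sqrt M)\ge e^{-3/\sqrt M}$. Let $\kappa'=(1+\delta)(\ln\tau)/M$. For large $\tau$ we have $M\kappa\le(1+\delta/2)\ln\tau$, and hence $\sqrt{2\kappa'}-\sqrt{2\kappa}\ge3/\sqrt M$. The third claim of Lemma \ref{lem:rho} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:tail}}
Write $\rho=\rho_\delta$, and choose $c>1$ with $c^4(1-\delta)=1-3\delta/4$. By Lemma \ref{lem:rho}, $(1-\rho)\sqrt M\to\infty$ as $\min\{\tau,M\}\to\infty$. We may therefore take $D\ge36$ so large that
\[
1-\frac1D\ge\frac1c,\qquad\frac{2c}D\le1-\frac1c,\qquad6\sqrt M\le(c-1)(1-\rho)M,\qquad\tau^{\delta/4}\ge4 .
\]
The variable $X$ has at least $\nu=\lceil(d\rho-1)M\rceil$ trials. Let $X'$ be the sum of the first $\nu$, with mean $\mu=\nu/d\in[\rho M/c,~\rho M]$. Put $s=(1-\rho)M+3\sqrt M$. Replacing $X-X'+Z$ by its mean and using Jensen's inequality,
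\[
\expect{(X+Z-M)^+}\ge\expect{(X'-\mu-s)^+}.
\]
At least $\sqrt M$ integers $j$ satisfy $\sqrt M\le j-\mu-s\le3\sqrt M$. Each of them has $j\le2M$, $j/\nu\le1-1/c$ and $j-\mu\le c(1-\rho)M$. The standard entropy bound on binomial coefficients \cite[Lemma 17.5.1]{CT06} gives
\[
Pr(X'=j)\ge\frac{e^{-\psi(j)}}{\sqrt{8j}},\qquad\psi(x):=x\ln\frac x\mu+(\nu-x)\ln\frac{\nu-x}{\nu-\mu}.
\]
We have $\psi(\mu)=\psi'(\mu)=0$ and $\psi''(x)=\frac1{x(1-x/\nu)}\le\frac cx$ on $[\mu,j]$. Thus
\begin{align*}
\psi(j)&\le c\int_0^{c(1-\rho)M}\ln\left(1+\frac{cy}{\rho M}\right)dy
\le c^4\int_0^{(1-\rho)M}\ln\left(1+\frac{y}{\rho M}\right)dy\\
&=c^4M(\rho-1-\ln\rho)=(1-3\delta/4)\ln\tau ,
\end{align*}
where the second step rescales $y$ and uses $\ln(1+c^2a)\le c^2\ln(1+a)$. Summing over these $j$,
\[
\expect{(X'-\mu-s)^+}\ge\sqrt M\cdot\sqrt M\cdot\frac{\tau^{3\delta/4-1}}{4\sqrt M}\ge\sqrt M\,\tau^{\delta/2-1},
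\]
as claimed. \qed

\subsection{Proof of Lemma \ref{lem:lc}}
We use the following standard consequence of the PCP and parallel repetition theorems \cite{ALMSS98,Raz98,Fei98}. For every $\varepsilon>0$ there are finite sets $\Sigma$ and $\Sigma'$ such that the next problem is NP-hard. The input is a biregular bipartite graph with a map $\phi_{vw}:\Sigma\to\Sigma'$ on each edge $vw$. An edge is satisfied if $\phi_{vw}$ sends the label of the left vertex $v$ to the label of the right vertex $w$. One must distinguish the case that some labeling satisfies all edges from the case that no labeling satisfies more than a fraction $\varepsilon$.

Take $\varepsilon=\eta/d^2$, and let $\mathcal V$ consist of $d$ copies $(v,1),\ldots,(v,d)$ of each left vertex. For each right vertex $w$ and each $d$-tuple of edges $v_1w,\ldots,v_dw$, create the hyperedge $\{(v_i,i)\}_{i=1}^d$ with maps $\phi_{v_iw}$. This hypergraph is regular, and Yes instances are preserved.

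In a No instance, fix a labeling $\sigma$ and indices $i\ne j$. Label each left vertex $v$ by $\sigma(v,i)$, and each right vertex $w$ by $\phi_{vw}(\sigma(v,j))$ for a random edge $vw$. The expected fraction of satisfied edges equals the fraction of hyperedges whose $i$-th and $j$-th values agree, so the latter is at most $\varepsilon$. Summing over the pairs $i,j$ finishes the proof. \qed

\end{document}
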